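# The linear overhead in the rank of tensor powers is unavoidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** By interpolation, the $n$th tensor power of a tensor of border rank $m$ has rank $O(n\,m^n)$. We show that the factor $n$ is needed for every concise tensor of minimal border rank whose rank is larger than $m$. The same method gives a lower bound of Alder–Strassen type for tensor products of structure tensors of arbitrary finite-dimensional algebras, in which the contributions of the radicals add up. A residue identity shows that this bound is the exact rank for all quotients of the univariate polynomial ring, for all null algebras, and more generally for all direct products of what we call star algebras.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field. A *$k$-tensor* is a multilinear form $t\colon V_1\times\dots\times V_k\to\mathbb F$ on finite-dimensional spaces, which we call its *legs*. It is *simple* if it is a product of $k$ linear forms. Its *rank* $\mathrm R(t)$ is the least number of simple tensors with sum $t$, and $\underline{\mathrm R}(t)$ is its border rank. Splitting the legs into two groups turns $t$ into a matrix, called a *flattening*. The *width* of a leg is the rank of the flattening that separates it from the other legs. Every flattening has rank at most $\underline{\mathrm R}(t)$.

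The product $s\otimes t$ of a $k$-tensor and an $\ell$-tensor is a $(k+\ell)$-tensor. No legs are merged, in contrast to the Kronecker product. Christandl, Jensen and Zuiddam [9, Corollary 11], using Bini's interpolation technique [4], proved that for every $t$ there is a constant $e$ with

$$
\mathrm R(t^{\otimes n})\le (en+1)\,\underline{\mathrm R}(t)^n\qquad\text{for all } n. \tag{1}
$$

This paper asks whether the factor $en+1$ is a defect of the method. The natural test cases are the concise tensors of minimal border rank, for which every leg has width $m=\underline{\mathrm R}(t)$. For these $\underline{\mathrm R}(t^{\otimes n})=m^n$, so the size of this factor is all that is unknown. Border rank methods cannot detect it. We determine its order for all such tensors.

**Theorem A.** *Let $t$ be a tensor with two legs of width $m$. If $\mathrm R(t)>m$, then for all $n$*

$$
\mathrm R(t^{\otimes n})\ge\Big(1+\frac{n}{2m}\Big)m^n .
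$$

*In particular, if also $\underline{\mathrm R}(t)=m$, then $\mathrm R(t^{\otimes n})=\Theta(n\,m^n)$.*

For algebras we can say more. Let $A$ be a finite-dimensional associative algebra with unit and radical $\operatorname{rad}A$. For $k\ge3$ its structure tensor of order $k$ is

$$
T_k(A)\colon A^*\times A^{k-1}\to\mathbb F,\qquad(\varphi,f_1,\dots,f_{k-1})\mapsto\varphi(f_1\cdots f_{k-1}).
$$

We call $A$ a *star algebra* if

$$
A=\mathbb F[u_1,\dots,u_q]\big/\big(u_cu_{c'}\ (c\ne c'),\ u_c^{a_c+1}\big)
$$

for some $q\ge0$ and $a_1,\dots,a_q\ge1$. Every algebra $\mathbb F[u]/(f)$ with $f$ nonconstant is a direct product of star algebras. The *null algebra* $N_q$ is the star algebra with all $a_c=1$.

**Theorem B.** *Let $A_1,\dots,A_n$ be algebras of dimensions $m_1,\dots,m_n$, and let $k_1,\dots,k_n\ge3$. Then*

$$
\mathrm R\big(T_{k_1}(A_1)\otimes\dots\otimes T_{k_n}(A_n)\big)\ \ge\ m_1\cdots m_n\Big(1+\sum_{i=1}^n\frac{(k_i-2)\dim\operatorname{rad}A_i}{m_i}\Big).
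$$

*Equality holds if every $A_i$ is a direct product of star algebras.*

**Example 1.** Multiplication of power series modulo $u^m$ and multiplication in $N_{m-1}$ both have border rank $m$ and rank $2m-1$. In both cases the $n$th tensor power has rank exactly

$$
m^n+n(m-1)m^{n-1}.
$$

For $n=1$, $k_1=3$ and commutative $A_1$, the inequality in Theorem B is the bound of Alder and Strassen [1]. For $n>1$, earlier work concerns mostly the $W$-tensors $W_k=T_k(\mathbb F[u]/(u^2))$. Chen and Friedland [8] proved $\mathrm R(W_3^{\otimes2})=8$ and $\mathrm R(W_3^{\otimes3})\le20$. Upper bounds for general products of $W$-tensors were found in [2] and sharpened by Canino, Casarotti and Santarsiero [6]. Their bound is the upper bound of Theorem B for $A_i=\mathbb F[u]/(u^2)$. Gałązka [11] studied partially symmetric ranks of products of two binary monomials. Strict submultiplicativity of rank with respect to general varieties is studied in [3, 10].

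The published lower bounds we know for large $n$ exceed $m^n$ only by a constant factor. An example is $\mathrm R(W_3^{\otimes n})\ge(3-o(1))2^n$, which is inherited from the Kronecker power [13]. The main contributions here are the lower bounds for arbitrary tensors and algebras, and the exact formula for star algebras.

To prove the lower bounds, we view a decomposition as a finite set, and each leg as a space of functions on that set. We multiply these spaces together one leg at a time. Each factor of the tensor product forces the dimension to grow at its own step, and the increments add up (Section 2). This is a multilinear relative of the Hilbert function argument of Carlini, Catalisano and Geramita [7]. We estimate a single increment by adapting the substitution method and Strassen's commutator bound [12] (Section 3). Theorem A is proved in Section 4 and Theorem B in Section 5.

## 2. Decompositions grow from leg to leg

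Let $M,B,N$ be finite-dimensional spaces. Let $\mu\colon M\times B\to N$, written $(x,b)\mapsto x\cdot b$, be a bilinear map whose image spans $N$. For a space $H$ we extend $\mu$ to $(M\otimes H)\times B\to N\otimes H$ by acting trivially on $H$. For a finite set $\Omega$, let $\mathbb F^\Omega$ be the algebra of functions on $\Omega$.

**Definition 2.** A *model* of $\mu$ consists of the following data:

- a nonzero finite-dimensional space $H$ and a finite set $\Omega$;
- a linear map $B\to\mathbb F^\Omega$, $b\mapsto\hat b$, such that the functions $\hat b$ have no common zero;
- a subspace $E\subseteq\mathbb F^\Omega$, for which we put $E'=\operatorname{span}\{f\hat b: f\in E,\ b\in B\}$;
- linear surjections $\pi\colon E\to M\otimes H$ and $\pi'\colon E'\to N\otimes H$ with $\pi'(f\hat b)=\pi(f)\cdot b$ for all $f\in E$ and $b\in B$.

The *excess* $\delta(\mu)$ is the infimum of $(\dim E'-\dim E)/\dim H$ over all models.

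Since $\mathbb F$ is infinite, in any model $\hat b$ is nowhere zero for all $b$ in a nonempty Zariski-open subset of $B$. Multiplication by such a $\hat b$ embeds $E$ in $E'$, so $\delta(\mu)\ge0$.

Let $t$ be a $k$-tensor and $S\subseteq[k]$. Let $M_S(t)$ be the span of the forms obtained from $t$ by inserting vectors in the legs in $S$. Its dimension is the rank of the corresponding flattening. Inserting a vector in leg $j$ gives a bilinear map

$$
\mu_j\colon M_{[j-1]}(t)\times V_j\to M_{[j]}(t).
$$

We say that $t$ has *constant width* $m$ if $\dim M_{[j]}(t)=m\ge1$ for all $1\le j\le k-1$. In that case we put

$$
\delta(t)=\sum_{j=2}^{k-1}\delta(\mu_j).
$$

**Proposition 3.** *If $t_1,\dots,t_n$ have constant widths $m_1,\dots,m_n$, then*

$$
\mathrm R(t_1\otimes\dots\otimes t_n)\ge m_1\cdots m_n\Big(1+\sum_{i=1}^n\frac{\delta(t_i)}{m_i}\Big).
$$

*Proof.* Write $T=t_1\otimes\dots\otimes t_n$ and take a decomposition

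$$
T=\sum_{\omega\in\Omega}\ \bigotimes_j\ell_{j,\omega}
$$

into nonzero simple tensors, where $j$ runs over the legs of $T$. A vector $v$ in leg $j$ defines a function $\hat v\colon\omega\mapsto\ell_{j,\omega}(v)$. For each fixed leg, these functions have no common zero.

For a set $S$ of legs, let $E_S\subseteq\mathbb F^\Omega$ be the span of the products $\prod_{j\in S}\hat v_j$, and define

$$
\pi_S(f)=\sum_{\omega\in\Omega}f(\omega)\bigotimes_{j\notin S}\ell_{j,\omega}.
$$

The map $\pi_S$ sends $\prod_{j\in S}\hat v_j$ to $T$ with the vectors $v_j$ inserted. It therefore maps $E_S$ onto $M_S(T)$. If $v$ lies in a leg $j\notin S$, then $\pi_{S\cup\{j\}}(f\hat v)$ is $\pi_S(f)$ with $v$ inserted. Moreover $M_S(T)=\bigotimes_iM_{S_i}(t_i)$, where $S_i$ is the set of legs of $t_i$ that lie in $S$.

Begin with $S$ equal to the set of first legs of $t_1,\dots,t_n$. Then $\dim E_S\ge m_1\cdots m_n$. Next add the legs of $t_1$ one at a time and in order, omitting the last leg. Do the same for $t_2$, and so on.

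Throughout this process each $S_l$ is a nonempty proper initial segment of the legs of $t_l$, so $\dim M_{S_l}(t_l)=m_l$. Consider the step that adds leg $j$ of $t_i$. The spaces $E_S$ before and after the step, with their maps $\pi_S$, form a model of the map $\mu_j$ of $t_i$, with $H=\bigotimes_{l\ne i}M_{S_l}(t_l)$. Hence this step increases $\dim E_S$ by at least $\delta(\mu_j)\prod_{l\ne i}m_l$.

Summing over all steps and using $\dim E_S\le|\Omega|$ proves the proposition. ∎

## 3. Three lower bounds on the excess

In this section $\mu$ is as above, and $\mu_b\colon M\to N$ denotes the slice $x\mapsto x\cdot b$. In each proof we fix a model and put $h=\dim H$ and $\Delta=\dim E'-\dim E$.

The first two bounds use the same observation. If $D\subseteq E'$ is a subspace with $\dim D=\dim E$, then surjectivity of $\pi'$ gives

$$
\Delta=\dim(E'/D)\ge h\dim N-\dim\pi'(D). \tag{2}
$$

**Lemma 4.** $\delta(\mu)\ge\dim N-\max_b\operatorname{rank}\mu_b$.

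*Proof.* Choose $b$ with $\hat b$ nowhere zero, and apply (2) to $D=E\hat b$. ∎

A special element $b$ may have small rank, but then $\hat b$ may vanish at many points. The next lemma accounts for these zeros.

**Lemma 5.** *Let $b_1,\dots,b_r$ be a basis of $B$, and let $K_j=\{x\in M: x\cdot b_i=0\text{ for all }i>j\}$. Then*

$$
\delta(\mu)\ge\dim N-\dim\sum_{j=1}^rK_j\cdot b_j .
$$

*Proof.* Let $\Omega_j$ be the set of $\omega$ for which $j$ is the largest index with $\hat b_j(\omega)\ne0$. These sets partition $\Omega$. Let $E_j$ be the space of functions in $E$ supported on $\Omega_1\cup\dots\cup\Omega_j$. Thus

$$
0=E_0\subseteq E_1\subseteq\dots\subseteq E_r=E.
$$

The function $\hat b_j$ vanishes on $\Omega_1\cup\dots\cup\Omega_{j-1}$ and has no zero on $\Omega_j$. So multiplication by $\hat b_j$ on $E_j$ has kernel $E_{j-1}$, and its image $D_j$ is supported on $\Omega_j$. Since these supports are disjoint, $D=\sum_jD_j$ has dimension

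$$
\sum_j\dim(E_j/E_{j-1})=\dim E.
$$

If $f\in E_j$ and $i>j$, then $f\hat b_i=0$, and hence $\pi(f)\cdot b_i=0$. Therefore $\pi(E_j)\subseteq K_j\otimes H$ and $\pi'(D_j)\subseteq(K_j\cdot b_j)\otimes H$. Now apply (2). ∎

Suppose that some slice $\mu_{b_0}$ is invertible. We call the operators $X_b=\mu_{b_0}^{-1}\mu_b$ on $M$ the *normalised slices*. Whether they all commute does not depend on $b_0$. Indeed, for another choice $b_0'$ they are replaced by $X_{b_0'}^{-1}X_b$, and these lie in the algebra generated by the $X_b$.

**Lemma 6.** *If some slice is invertible and the normalised slices do not all commute, then $\delta(\mu)\ge\frac12$.*

*Proof.* Choose $b_0$ such that $\mu_{b_0}$ is invertible and $\hat b_0$ is nowhere zero. Choose $b_1,b_2$ such that $X=X_{b_1}$ and $Y=X_{b_2}$ do not commute, and let $X$ and $Y$ act on $M\otimes H$. Put

$$
x=\hat b_1/\hat b_0,\qquad y=\hat b_2/\hat b_0,\qquad G=\hat b_0^{-1}E'.
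$$

The space $G$ contains $E$, $xE$ and $yE$, and $\dim(G/E)=\Delta$. Define $\rho\colon G\to M\otimes H$ by $\rho(g)=\mu_{b_0}^{-1}\pi'(g\hat b_0)$. For $f\in E$ we have

$$
\rho(f)=\pi(f),\qquad\rho(xf)=X\pi(f),\qquad\rho(yf)=Y\pi(f).
$$

The subspace $\{f\in E: xf\in E,\ yf\in E\}$ has codimension at most $2\Delta$ in $E$. For $f$ in this subspace,

$$
XY\pi(f)=X\pi(yf)=\rho(xyf)=Y\pi(xf)=YX\pi(f).
$$

As $\pi$ is surjective, $XY-YX$ has rank at most $2\Delta$ on $M\otimes H$. This rank is at least $h$, so $\Delta\ge h/2$. ∎

## 4. The linear factor is necessary

**Proof of Theorem A.** Since $\mathrm R(t)>m$, the tensor $t$ has order $k\ge3$. Reorder the legs so that the first and the last have width $m$. Merge the remaining legs into $B=V_2\otimes\dots\otimes V_{k-1}$. This gives a 3-tensor $t'$ of constant width $m$. Merging legs does not increase rank, so

$$
\mathrm R(t^{\otimes n})\ge\mathrm R(t'^{\otimes n}).
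$$

Let $\mu\colon M\times B\to N$ be the map $\mu_2$ of $t'$, so that $\dim M=\dim N=m$. By Proposition 3, the lower bound follows whenever $\delta(\mu)\ge\frac12$. There are four cases.

*Case 1: no slice is invertible.* Lemma 4 gives $\delta(\mu)\ge1$.

*Case 2: some slice is invertible and the normalised slices do not all commute.* Lemma 6 gives $\delta(\mu)\ge\frac12$.

*Case 3: some slice $\mu_{b_0}$ is invertible and some normalised slice $X=X_b$ is not diagonalisable.* Subtract a multiple of $b_0$ from $b$, so that $X$ has a Jordan block of size at least two with eigenvalue $0$. Then $\ker X\cap\operatorname{im}X\ne0$, and hence $\ker X+\operatorname{im}X\ne M$.

The vectors $b_0$ and $b$ are independent. Apply Lemma 5 to a basis of $B$ whose last two elements are $b_0,b$, in that order. Then $K_r=M$, $K_{r-1}=\ker X$, and all earlier $K_j$ are zero. The sum in Lemma 5 is $\mu_{b_0}(\operatorname{im}X+\ker X)$, which is a proper subspace of $N$. Thus $\delta(\mu)\ge1$.

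*Case 4: the normalised slices commute and are diagonalisable.* They are then simultaneously diagonalisable, so

$$
t=\sum_{i=1}^m\alpha_i\otimes\beta_i\otimes\gamma_i .
$$

Here the $\alpha_i\in V_1^*$ are independent, the $\gamma_i\in V_k^*$ are independent, and the $\beta_i$ are nonzero tensors on the middle legs.

Since $\mathrm R(t)>m$, some $\beta_i$ is not simple. It therefore has a leg $j$ of width at least two. The flattening of $t$ that separates legs $1$ and $j$ from the others is block diagonal, with one nonzero block for each $i$. One of the blocks has rank at least two, so this flattening has rank at least $m+1$. Matrix rank is multiplicative under Kronecker products, and so

$$
\mathrm R(t^{\otimes n})\ge(m+1)^n\ge\Big(1+\frac nm\Big)m^n .
$$

This proves the lower bound in all cases. The last assertion of the theorem follows by combining it with (1). ∎

## 5. Tensor products of algebras

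We first prove the inequality in Theorem B. It follows at once from Proposition 3 and the next statement.

**Proposition 7.** *Let $A$ be an algebra of dimension $m$ with radical $J$. Then $T_k(A)$ has constant width $m$, and $\delta(T_k(A))\ge(k-2)\dim J$.*

*Proof.* For $1\le j\le k-1$, the space $M_{[j]}$ consists of the forms

$$
(f_j,\dots,f_{k-1})\mapsto\psi(f_j\cdots f_{k-1}),\qquad\psi\in A^*.
$$

Because $A$ has a unit, this identifies $M_{[j]}$ with $A^*$. Each of $\mu_2,\dots,\mu_{k-1}$ becomes the map

$$
\mu\colon A^*\times A\to A^*,\qquad(\psi\cdot b)(x)=\psi(bx).
$$

Choose a basis $b_1,\dots,b_m$ of $A$ such that each power of $J$ is spanned by a final segment of the basis. Then $b_jJ\subseteq\operatorname{span}\{b_i:i>j\}$.

Let $\psi\in K_j$, in the notation of Lemma 5. For $i>j$ we have $\psi(b_i)=(\psi\cdot b_i)(1)=0$. Hence $\psi\cdot b_j$ vanishes on $J$. So $\sum_jK_j\cdot b_j$ lies in the annihilator of $J$, which has dimension $m-\dim J$. Lemma 5 gives $\delta(\mu)\ge\dim J$. ∎

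For the upper bound we interpolate with rational functions. The identity below extends the eight-term decomposition of $W_3\otimes W_3$ in [9, Proposition 14] and the use of multisecant lines in [3].

**Definition 8.** An *$(m,r)$-curve through* a tensor $t$ is a function

$$
\tau(\varepsilon)=s+\sum_{j=1}^r\frac{p_j}{\varepsilon-\alpha_j}
$$

such that $\tau(0)=t$ and $\mathrm R(\tau(\varepsilon))\le m$ for all but finitely many $\varepsilon\in\mathbb F$. Here $s$ is a tensor, the $p_j$ are simple tensors (possibly zero), and the $\alpha_j\in\mathbb F$ are nonzero and not necessarily distinct.

**Proposition 9.** *If there is an $(m_i,r_i)$-curve through $t_i$ for each $i$, then*

$$
\mathrm R(t_1\otimes\dots\otimes t_n)\le m_1\cdots m_n\Big(1+\sum_{i=1}^n\frac{r_i}{m_i}\Big).
$$

*Proof.* Let $\tau_i$ be the curves. Let $Z_i$ be the finite set of nonzero $\varepsilon$ at which $\tau_i$ has a pole or has rank larger than $m_i$. Replacing $\tau_i(\varepsilon)$ by $\tau_i(\lambda_i\varepsilon)$ for suitable $\lambda_i\ne0$, we may assume that the sets $Z_i$ are pairwise disjoint. Choose $\gamma\ne0$ outside their union, and consider

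$$
\Phi(\varepsilon)=\frac{\gamma}{\varepsilon(\gamma-\varepsilon)}\ \tau_1(\varepsilon)\otimes\dots\otimes\tau_n(\varepsilon).
$$

All poles of $\Phi$ are simple, and $\Phi$ vanishes to order at least two at infinity. So its residues sum to zero.

The residue at $0$ is $t_1\otimes\dots\otimes t_n$. The residue at $\gamma$ is $-\bigotimes_i\tau_i(\gamma)$, which has rank at most $m_1\cdots m_n$. Every other pole $\alpha$ belongs to exactly one curve $\tau_i$. Up to a scalar, the residue there is the tensor product of $\operatorname{Res}_\alpha\tau_i$ with the tensors $\tau_l(\alpha)$ for $l\ne i$. These satisfy $\mathrm R(\tau_l(\alpha))\le m_l$.

The poles of $\tau_i$ therefore contribute at most $r_i\prod_{l\ne i}m_l$ simple tensors in total. Adding the contributions proves the bound. ∎

**Proposition 10.** *Let $A$ be a direct product of star algebras, of dimension $m$ and with radical $J$. Then there is an $(m,(k-2)\dim J)$-curve through $T_k(A)$.*

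*Proof.* The structure tensor of a direct product is the direct sum of the structure tensors of the factors. Taking direct sums of curves adds both parameters. So we may assume that $A$ is a star algebra, with $m=1+\sum_ca_c$ and $\dim J=\sum_ca_c$.

*Step 1: an interpolation operator.* Fix $a\ge1$. Choose $g\in\mathbb F[u]$ of degree $a$ and $w\in\mathbb F[u]$ of degree $(k-2)a$ such that the roots of $gw$ are distinct and nonzero. Put

$$
F_\varepsilon(u)=u\big(u^a-\varepsilon g(u)\big).
$$

Let $P$ be a polynomial of degree at most $(k-1)a$. It has a partial fraction expansion

$$
\frac{P(u)}{w(u)}=Q_P(u)+\sum_{w(\rho)=0}\frac{P(\rho)}{w'(\rho)(u-\rho)},\qquad\deg Q_P\le a .
$$

Define

$$
I_\varepsilon(P)=Q_P(u)+\sum_{w(\rho)=0}\frac{P(\rho)}{w'(\rho)}\cdot\frac{F_\varepsilon(\rho)-F_\varepsilon(u)}{(u-\rho)\,F_\varepsilon(\rho)} . \tag{3}
$$

This is linear in $P$, and it is a polynomial in $u$ of degree at most $a$. Comparison with the partial fraction expansion gives

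$$
w\,I_\varepsilon(P)\equiv P\pmod{F_\varepsilon}. \tag{4}
$$

We need three properties of $I_\varepsilon$.

(i) At $\varepsilon=0$ we have $wI_0(P)\equiv P\pmod{u^{a+1}}$. This is (4).

(ii) In (3), the numerator $F_\varepsilon(\rho)-F_\varepsilon(u)$ has degree at most one in $\varepsilon$. The denominator $F_\varepsilon(\rho)$ has degree exactly one, with root $\alpha_\rho=\rho^a/g(\rho)\ne0$. Hence

$$
I_\varepsilon(P)=I_\infty(P)+\sum_{w(\rho)=0}\frac{P(\rho)\,d_\rho(u)}{\varepsilon-\alpha_\rho},
$$

where the linear map $I_\infty$ and the polynomials $d_\rho$ depend on neither $P$ nor $\varepsilon$.

(iii) For all but finitely many $\varepsilon$, the polynomial $F_\varepsilon$ has $a+1$ distinct roots, one of which is $0$ and none of which is a root of $w$. To see this, write $F_\varepsilon=-\varepsilon u(g-\eta u^a)$ with $\eta=1/\varepsilon$. For $u(g-\eta u^a)$ the property is Zariski-open in $\eta$ and holds at $\eta=0$. For such $\varepsilon$, (4) and Lagrange interpolation give

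$$
I_\varepsilon(P)=\sum_{F_\varepsilon(z)=0}\frac{P(z)}{w(z)}\,L_z(u),
$$

where the $L_z$ are the Lagrange basis polynomials for the roots of $F_\varepsilon$.

*Step 2: the curve.* For each $c\in[q]$, let $w_c$ and $I_{c,\varepsilon}$ be as in Step 1 with $a=a_c$. Let $\kappa_c\colon\mathbb F[u]\to A$ be the linear map with $\kappa_c(1)=0$ and $\kappa_c(u^j)=u_c^j$ for $j\ge1$. It vanishes on the multiples of $u^{a_c+1}$.

Every $f\in A$ can be written uniquely as

$$
f=f(0)\cdot1+\sum_c\kappa_c(f^{(c)}),
$$

where $f(0)$ is the constant term of $f$, and $f^{(c)}\in\mathbb F[u]$ has degree at most $a_c$ and satisfies $f^{(c)}(0)=f(0)$. Given $f_1,\dots,f_{k-1}\in A$, put

$$
P_c=\prod_lf_l^{(c)},\qquad P_*=\prod_lf_l(0).
$$

Since $u_cu_{c'}=0$ for $c\ne c'$, we have $f_1\cdots f_{k-1}=P_*\cdot1+\sum_c\kappa_c(P_c)$. Define

$$
\tau(\varepsilon)(\varphi,f_1,\dots,f_{k-1})=\varphi\Big(P_*\cdot1+\sum_c\kappa_c\big(w_c\,I_{c,\varepsilon}(P_c)\big)\Big).
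$$

By (i), $\tau(0)=T_k(A)$.

For a fixed $z\in\mathbb F$, the value $P_c(z)$ is a product of linear forms in $f_1,\dots,f_{k-1}$. So (ii) shows that $\tau$ has the form required in Definition 8, with $\sum_c(k-2)a_c$ simple residues.

Finally, let $\varepsilon$ satisfy (iii) for every $c$. Then $\tau(\varepsilon)$ is a sum of simple tensors: one for $P_*\cdot1$, and one for each pair $(c,z)$ with $z$ a root of the polynomial $F_\varepsilon$ belonging to $c$. Since $P_c(0)=P_*$, all the terms with $z=0$ combine with the first term into a single simple tensor. This leaves $1+\sum_ca_c=m$ terms. ∎

**Proof of Theorem B.** The inequality follows from Propositions 3 and 7. For direct products of star algebras, Propositions 9 and 10 give the reverse inequality. ∎

**Corollary 11.** *Let $A_1,\dots,A_n$ be direct products of star algebras. Then*

$$
\mathrm R\Big(\bigotimes_iT_{k_i}(A_i)\Big)=\prod_i\mathrm R\big(T_{k_i}(A_i)\big)
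$$

*if and only if at most one of the $A_i$ has a nonzero radical.*

*Proof.* Put $x_i=(k_i-2)\dim\operatorname{rad}A_i/m_i$. After division by $m_1\cdots m_n$, the two sides are $1+\sum_ix_i$ and $\prod_i(1+x_i)$. These agree exactly when at most one $x_i$ is nonzero. ∎

**Example 12.** Strassen's tensor is

$$
\mathrm{Str}_q=\sum_{c=1}^q(x_cy_cz_0+x_0y_cz_c).
$$

It has constant width $q+1$, and its slices along the middle leg have rank at most $2$. Lemma 4 therefore gives $\delta(\mathrm{Str}_q)\ge q-1$. Up to reordering the legs, $\mathrm{Str}_q$ is also the restriction of $T_3(N_q)$ to those $\varphi$ with $\varphi(1)=0$. Proposition 3 and Theorem B give

$$
1+\frac{q-1}{q+1}\,n\ \le\ \frac{\mathrm R(\mathrm{Str}_q^{\otimes n})}{(q+1)^n}\ \le\ 1+\frac{q}{q+1}\,n .
$$

**Example 13.** The Coppersmith–Winograd tensor $\mathrm{CW}_q$ over $\mathbb C$ has border rank $q+2$. It is the structure tensor of a local algebra of dimension $q+2$ [5]. Theorem B gives

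$$
\mathrm R(\mathrm{CW}_q^{\otimes n})\ge(q+2)^n+n(q+1)(q+2)^{n-1},
$$

which matches (1) up to a constant factor.

**Remark 14.** The inequality in Theorem B holds over every field. Passing to the algebraic closure does not increase the rank and does not decrease the dimension of the radical.

**Remark 15.** We do not determine the exact ranks in Examples 12 and 13. Theorem B sees only the radical, so for matrix algebras it gives no more than a flattening. Our bounds also do not transfer to Kronecker powers. The proof of Proposition 3 takes a separate step for each factor, and those steps are no longer available once the legs are merged.
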